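\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}_m}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GQ}{\mathbb{G}_Q}
\newcommand{\Zm}{\mathbb{Z}_m}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Fhat}{\hat F_m}
\newcommand{\Ghat}{\hat G_m}
\newcommand{\Cm}{\mathcal{C}_m}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\linf}{\ell^\infty}
\newcommand{\weak}{\rightsquigarrow}
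\newcommand{\toP}{\xrightarrow{\;p\;}}

\title{Weighted conformal prediction under covariate shift:\\ the process limit without entropy or chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under covariate shift with likelihood ratio $v$, conformal calibration uses the self-normalized weighted distribution function $\Fhat$ of the scores. Pournaderi showed that, for non-degenerate scores, $\sqrt m(\Fhat-F_Q)$ has a tight limit in $\linf$ exactly when $\E_Pv^2<\infty$, and that the limit is a pinned, time-changed Brownian motion. We give a short, self-contained proof under the same hypotheses. Once the summands are multiplied by independent normal variables, the process is \emph{exactly} a pinned Brownian motion at every sample size, run on an empirical clock. The clock converges by the law of large numbers, and Jensen's inequality removes the multipliers. No entropy bound, chaining or truncation is needed, and atoms of the score require no separate treatment. The argument also makes two unspecified constants explicit. We add short proofs of the limit of the coverage process, now over all levels in $(0,1)$, and of the expansion with estimated ratios.
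\end{abstract}

\section{Introduction}\label{sec:intro}

A split conformal set consists of the responses whose nonconformity score lies below a quantile of $m$ calibration scores $S_1,\dots,S_m$. When the covariate law changes from $P_X$ at calibration to $Q_X$ at test time, \citet{tibshirani2019} weight the scores by $v=dQ_X/dP_X$. The coverage of the resulting set, given the data, is governed by the error of
\[
\Fhat(t)=\frac{\sum_{i=1}^m v(X_i)\ind\{S_i\le t\}}{\sum_{i=1}^m v(X_i)}
\]
as an estimate of the distribution function $F_Q$ of a test score. Finite-sample bounds are due to \citet{px2026} and \citet{p2026a}, and a process limit for bounded weights that are functions of the score to \citet{gazin2024}.

The general picture was obtained by \citet{p2026b}, henceforth P26b. Its main limit theorem (Theorem~3.1, Proposition~3.3 and Corollary~3.4 there) states that the weighted score process
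\[
\Zm(t)=\sqrt m\,\bigl(\Fhat(t)-F_Q(t)\bigr),\qquad t\in\Rbar=[-\infty,\infty],
\]
converges to a pinned Brownian motion on the clock $G(t)=\E_P[v^2\ind\{S\le t\}]$ if $\E_Pv^2<\infty$, and is not tight otherwise, unless the score is degenerate. The proof bounds bracketing numbers, applies the central limit theorem of \citet{ossiander1987}, and recognizes the Brownian motion afterwards from its covariance. Here the Brownian motion enters first, and the continuity of its paths does the work of the bracketing theorem.

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item \emph{A proof of the limit theorem} (Sections~\ref{sec:setting}--\ref{sec:fclt}, Appendix~\ref{app:fclt}). We prove both directions in full. The probabilistic inputs are the strong law, the central limit theorem in $\R^k$, and three properties of Brownian motion: continuity, scaling and the reflection principle. No result of P26b or of empirical process theory is assumed.
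\item \emph{Consequences} (Sections~\ref{sec:finite}--\ref{sec:estimated}). We obtain a maximal inequality with constant $4$, the limit of the coverage process without any analysis of ties or of the largest weight, and the expansion with estimated ratios. For the last, a Donsker condition on a separable class of weights suffices, with no condition on its products with indicators.
\end{enumerate}

\paragraph{Relation to the literature.}
Table~\ref{tab:compare} lists the tools behind the available proofs. The shortest on the page observes that half-line indicators multiplied by a square-integrable function form a Donsker class \citep[Lemma~1]{portier2016}. That leaves the difficulty inside the uniform-entropy theorem, which is proved by chaining. \citet{stute1997} treats marked empirical processes, with regression residuals as marks, through a quantile transformation and a fourth-order moment criterion for tightness. For $v\equiv1$ there are more elementary proofs: \citet[Chapter~V]{pollard1984} uses a maximal inequality adapted to the uniform empirical process, and \citet{marckert2008} uses a corrected Poisson walk and the invariance principle.

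Our ingredients are known separately. Gaussian symmetrization is standard \citep{gine1984,pollard1989,ledoux1991}, and the passage from a multiplier process back to the empirical process is one direction of the multiplier central limit theorem \citep[Section~2.9]{vdvw1996}. The representation of Gaussian multiplier sums as a time-changed Brownian motion is used to prove \emph{bootstrap} consistency, for example by \citet[proof of Theorem~3.4]{mies2023}. Approximation on a finite grid is as in \citet{pollard1984}. What we contribute is the combination, in which the bootstrap representation proves the original limit theorem. We have not seen this argument elsewhere.

\begin{table}[t]
\centering\small
\caption{Scope and tools of the proofs, including the tools inside the theorems they cite ($\checkmark$: yes; --: no).}
\label{tab:compare}
\begin{tabular}{@{}lccccc@{}}
\toprule
 & P26b & Portier & Stute & Pollard & This paper\\
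\midrule
\multicolumn{6}{@{}l}{\emph{Scope}}\\
\quad Square-integrable weights or marks & $\checkmark$ & $\checkmark$ & $\checkmark$ & -- & $\checkmark$\\
\addlinespace[4pt]
\multicolumn{6}{@{}l}{\emph{Tools}}\\
\quad Entropy bound & $\checkmark$ & $\checkmark$ & -- & -- & --\\
\quad Chaining or bisection & $\checkmark$ & $\checkmark$ & $\checkmark$ & -- & --\\
\quad Tail bound for oscillations of the sample & $\checkmark$ & $\checkmark$ & $\checkmark$ & $\checkmark$ & --\\
\quad Reduction to uniform variables & -- & -- & $\checkmark$ & $\checkmark$ & --\\
\bottomrule
\end{tabular}
\end{table}

\section{Setting and two identities}\label{sec:setting}

The calibration points $Z_i=(X_i,Y_i)$ are i.i.d.\ with law $P$, the test law is $Q\ll P$, and $v=dQ/dP$, so that $Pv=1$. The score $S$ is a fixed real measurable function of the data point; $v_i$ and $S_i$ are the values at $Z_i$. We write $\Pn$ for the empirical measure, $\Gm=\sqrt m(\Pn-P)$, and $\|\cdot\|$ for the supremum norm. If all weights vanish we set $\Fhat\equiv0$. Since $\Pn v\to1$ almost surely, this event has vanishing probability. Put
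\begin{gather*}
F_Q(t)=P[v\ind\{S\le t\}],\qquad G(t)=P[v^2\ind\{S\le t\}],\qquad \Ghat(t)=\Pn[v^2\ind\{S\le t\}],\\
K^2=G(\infty)=1+\chi^2(Q\,\|\,P),\qquad h_t=v\bigl(\ind\{S\le t\}-F_Q(t)\bigr).
\end{gather*}
Then $Ph_t=0$. Let $\xi_1,\xi_2,\dots$ be standard normal variables and $W$ a standard Brownian motion on $[0,\infty)$, all independent of each other and of the data. Define
\[
U_m(t)=\frac1{\sqrt m}\sum_{i=1}^mh_t(Z_i),\qquad U_m^\xi(t)=\frac1{\sqrt m}\sum_{i=1}^m\xi_i\,h_t(Z_i).
\]
A \emph{clock} is the distribution function $H$ of a finite measure on $\R$. The pinned Brownian motion on the clock $H$ is
\[
\Bb_H(t)=W(H(t))-F_Q(t)\,W(H(\infty)),\qquad t\in\Rbar .
\]

\begin{lemma}[two identities]\label{lem:identity}
For every $m$:
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=1pt]
\item $U_m=(\Pn v)\,\Zm$;
\item given the data, $U_m^\xi$ has the same finite-dimensional distributions as $\Bb_{\Ghat}$.
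\end{enumerate}
\end{lemma}

\begin{proof}
For (a), which is also the starting point of P26b, clear the denominator of $\Fhat$. For (b), fix the data. The processes $m^{-1/2}\sum_i\xi_iv_i\ind\{S_i\le t\}$ and $W(\Ghat(t))$ are centered Gaussian with the same covariance $\Ghat(s\wedge t)$. Apply the map $y\mapsto y-F_Q\,y(\infty)$ to both.
\end{proof}

We need one bound on $\Bb_H$. Because $W(0)=0$, both $W(H(t))$ and $F_Q(t)W(H(\infty))$ lie between the minimum and the maximum of $W$ on $[0,H(\infty)]$. So $\|\Bb_H\|$ is at most the maximum minus the minimum. By reflection and scaling, each of these extremes has the law of $H(\infty)^{1/2}|\xi_1|$ in absolute value. Hence, for deterministic $H$,
\begin{equation}\label{eq:range}
\E\|\Bb_H\|\le\sqrt{8H(\infty)/\pi},\qquad \E\|\Bb_H\|^2\le4H(\infty).
\end{equation}

Weak convergence $A_m\weak A$ to a Borel limit in $\linf$ means that $\E^*f(A_m)\to\E f(A)$ for all bounded Lipschitz $f$, where $\E^*$ is outer expectation \citep[Lemma~18.9]{vdv1998}.

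\section{Weak convergence of the weighted score process}\label{sec:fclt}

\subsection{The functional central limit theorem}

\begin{theorem}[functional CLT; P26b, Theorem~3.1]\label{thm:fclt}
Let $K^2<\infty$ and $\GQ:=\Bb_G$. Then $\{h_t:t\in\Rbar\}$ is $P$-Donsker and
\[
\Zm\weak\GQ\qquad\text{in }\linf(\Rbar).
\]
The limit is a tight centered Gaussian process with covariance
\begin{equation}\label{eq:cov}
P(h_sh_t)=G(s\wedge t)-F_Q(s)G(t)-F_Q(t)G(s)+K^2F_Q(s)F_Q(t).
\end{equation}
It vanishes at $\pm\infty$. Its variance at $t$ is at most $K^2$, and at most $BF_Q(t)(1-F_Q(t))$ if $v\le B$. If $F_Q$ is continuous, so are $G$ and the paths of $\GQ$. For $v\equiv1$ it is a Brownian bridge composed with $F_Q$.
\end{theorem}

The proof (Appendix~\ref{app:fclt}) replaces each path $y$ by a step function $y^\delta$ with finitely many steps, to which the ordinary central limit theorem applies. The error of this replacement is controlled by a single line,
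\[
\E\|U_m-U_m^\delta\|\ \le\ \sqrt{2\pi}\;\E\|\Bb_{\Ghat}-\Bb_{\Ghat}^\delta\|\ \longrightarrow\ \sqrt{2\pi}\;\E\|\GQ-\GQ^\delta\| .
\]
The inequality is symmetrization followed by Lemma~\ref{lem:identity}(b). The limit holds because $\Ghat\to G$ uniformly. The right side is small with $\delta$ because $W$ is continuous.

\begin{remark}[what is used about $W$]
Continuity of paths is part of the definition of the Brownian motion in the statement, and we use no modulus of continuity. The hypothesis $K^2<\infty$ is exactly what the law of large numbers for $\Ghat$ requires, which is why the weights never have to be truncated.
\end{remark}

\subsection{Sharpness: divergence without a second moment}

\begin{proposition}[necessity]\label{prop:necessity}
If $K^2=\infty$ and $0<F_Q(t)<1$, then $|\Zm(t)|\toP\infty$. In particular no subsequence of $\Zm(t)$ is tight.
\end{proposition}

The proof (Appendix~\ref{app:necessity}) is the classical characteristic-function argument for the converse central limit theorem. P26b uses it too; Fatou's lemma shortens it.

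\begin{corollary}[P26b, Corollary~3.4]\label{cor:iff}
If $S$ is not $Q$-almost surely constant, then these statements are equivalent: (i) $\chi^2(Q\,\|\,P)<\infty$; (ii) $\Zm$ has a tight weak limit in $\linf(\Rbar)$; (iii) $\Zm(t)$ is tight at some $t$ with $0<F_Q(t)<1$. In that case the limit is $\GQ$.
\end{corollary}

Indeed, Theorem~\ref{thm:fclt} leads from (i) to (ii). Evaluation at a point with $0<F_Q(t)<1$, which exists by hypothesis, leads from (ii) to (iii). Proposition~\ref{prop:necessity} leads from (iii) to (i).

\subsection{A finite-sample counterpart}\label{sec:finite}

\begin{proposition}[explicit maximal inequality]\label{prop:max}
If $K^2<\infty$, then $\E\|U_m\|\le4K$ for every $m$, and $\E\|\GQ\|\le\sqrt{8/\pi}\,K$.
\end{proposition}

The proof is in Appendix~\ref{app:max}. These two expectations are the only source of the unspecified constants in Proposition~3.5 and Corollary~4.4 of P26b, so those results hold with $C_1=4$ and $c_0=\sqrt{8/\pi}$. For bounded weights, \citet{huang2021} obtain related explicit bounds by using random signs and sorting the sample.

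\section{The coverage process}\label{sec:coverage}

For $\beta\in(0,1)$ let $\hat\tau(\beta)=\inf\{t:\Fhat(t)\ge\beta\}$ and $q_Q(\beta)=\inf\{t:F_Q(t)\ge\beta\}$. The coverage error of the weighted quantile is $\Cm(\beta)=\beta-F_Q(\hat\tau(\beta))$.

\begin{theorem}[coverage process]\label{thm:coverage}
If $K^2<\infty$ and $F_Q$ is continuous, then
\[
\sup_{0<\beta<1}\bigl|\sqrt m\,\Cm(\beta)-\Zm(q_Q(\beta))\bigr|\toP0,
\qquad\text{and so}\qquad
\sqrt m\,\Cm\weak\GQ\circ q_Q\quad\text{in }\linf(0,1).
\]
\end{theorem}

On compact sets of levels this is Theorem~4.1 of P26b. The proof (Appendix~\ref{app:coverage}) traps $\sqrt m\,\Cm(\beta)$ between the left and right limits of $\Zm$ at $\hat\tau(\beta)$, in the manner of \citet{vervaat1972}.

\section{Estimated likelihood ratios}\label{sec:estimated}

Let $\hat v\ge0$ be an estimate of $v$, which may depend on the calibration sample. Let $\check F_m$ be $\Fhat$ with $\hat v$ in place of $v$, and let $F_{\hat Q}(t)=P[\hat v\ind\{S\le t\}]/P\hat v$, where $\hat v$ is held fixed in the integrals.

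\begin{theorem}[expansion with estimated weights]\label{thm:estimated}
Let $\Vcal\ni v$ be a class of nonnegative measurable functions with a square-integrable envelope. Suppose that $\Prob(\hat v\in\Vcal)\to1$, that $\|\hat v-v\|_{P,2}\toP0$, and that one of the following holds:
\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=1pt]
\item the class $\{u(\ind\{S\le t\}-c):u\in\Vcal,\ t\in\Rbar,\ c\in[0,1]\}$ is $P$-Donsker;
\item $\Vcal$ is $P$-Donsker, and each of its members is a pointwise limit of a sequence from a fixed countable set $\Vcal_0\subset\Vcal$.
\end{enumerate}
Then $\|\sqrt m(\check F_m-F_{\hat Q})-\Zm\|\toP0$.
\end{theorem}

Case (a) is Theorem~6.2 of P26b. Apart from the separability requirement, (b) asks for less. It covers the Lipschitz parametric families of Lemma~6.3 there, which are Donsker by \citet[Example~19.7]{vdv1998}, without constructing brackets for products. The proof (Appendix~\ref{app:estimated}) removes the threshold $t$ by sorting the sample and applying L\'evy's inequality.

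\section{Discussion}\label{sec:discussion}

\paragraph{Why the proof is short.}
Half-lines are nested, so the Gaussian multiplier sum over them has independent increments. Its dependence on the data is then confined to one monotone function, $\Ghat$, for which the law of large numbers is automatically uniform. Symmetrization loses a constant factor, but this is harmless because it multiplies an error that tends to zero.

\paragraph{Scope and an open problem.}
The argument depends on this nesting and does not apply as it stands to multivariate thresholds. We have not revisited the results of P26b on the bootstrap, rates, efficiency or stable limits. We do not know the best constant in the inequality $\E\|U_m\|\le4K$.

\begin{thebibliography}{99}\small
\bibitem[Gazin(2024)]{gazin2024} U.~Gazin. Asymptotics for conformal inference. arXiv:2409.12019, 2024.
\bibitem[Gin\'e and Zinn(1984)]{gine1984} E.~Gin\'e and J.~Zinn. Some limit theorems for empirical processes. \emph{Ann. Probab.}, 12:929--989, 1984.
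\bibitem[Huang et~al.(2021)]{huang2021} A.~Huang, L.~Leqi, Z.~C. Lipton and K.~Azizzadenesheli. Off-policy risk assessment in contextual bandits. arXiv:2104.08977, 2021.
\bibitem[Ledoux and Talagrand(1991)]{ledoux1991} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem[Marckert(2008)]{marckert2008} J.-F. Marckert. One more approach to the convergence of the empirical process to the Brownian bridge. \emph{Electron. J. Stat.}, 2:118--126, 2008.
\bibitem[Mies(2023)]{mies2023} F.~Mies. Functional estimation and change detection for nonstationary time series. \emph{J. Amer. Statist. Assoc.}, 118, 2023. arXiv:2212.00447.
\bibitem[Ossiander(1987)]{ossiander1987} M.~Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.}, 15:897--919, 1987.
\bibitem[Pollard(1984)]{pollard1984} D.~Pollard. \emph{Convergence of Stochastic Processes}. Springer, 1984.
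\bibitem[Pollard(1989)]{pollard1989} D.~Pollard. Asymptotics via empirical processes. \emph{Statist. Sci.}, 4:341--354, 1989.
\bibitem[Portier(2016)]{portier2016} F.~Portier. An empirical process view of inverse regression. \emph{Scand. J. Stat.}, 43, 2016. arXiv:1409.0752.
\bibitem[Pournaderi(2026a)]{p2026a} M.~Pournaderi. Sharp training-conditional coverage for conformal prediction under covariate shift. arXiv:2609.33456, 2026.
\bibitem[Pournaderi(2026b)]{p2026b} M.~Pournaderi. Weighted conformal prediction under covariate shift: process limits, estimated weights and efficiency. arXiv:2611.20052, 2026.
\bibitem[Pournaderi and Xiang(2026)]{px2026} M.~Pournaderi and Y.~Xiang. Training-conditional coverage bounds under covariate shift. \emph{Trans. Mach. Learn. Res.}, 2026.
\bibitem[Stute(1997)]{stute1997} W.~Stute. Nonparametric model checks for regression. \emph{Ann. Statist.}, 25:613--641, 1997.
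\bibitem[Tibshirani et~al.(2019)]{tibshirani2019} R.~J. Tibshirani, R.~F. Barber, E.~J. Cand\`es and A.~Ramdas. Conformal prediction under covariate shift. \emph{NeurIPS}, 2019.
\bibitem[van~der Vaart(1998)]{vdv1998} A.~W. van~der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem[van~der Vaart and Wellner(1996)]{vdvw1996} A.~W. van~der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem[Vervaat(1972)]{vervaat1972} W.~Vervaat. Functional central limit theorems for processes with positive drift and their inverses. \emph{Z. Wahrsch. Verw. Gebiete}, 23:245--253, 1972.
\end{thebibliography}

\appendix
\section{Proofs for Section~\ref{sec:fclt}}\label{app:fclt}

We include the standard symmetrization inequality with its proof. Let $\varepsilon_i=\operatorname{sign}\xi_i$.

\begin{lemma}[symmetrization]\label{lem:sym}
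Let $A_1,\dots,A_m$ be independent processes on a countable set, independent of the $\xi_i$, with $\E\|A_i\|<\infty$. Then
\[
\E\Bigl\|\sum_i(A_i-\E A_i)\Bigr\|\le2\,\E\Bigl\|\sum_i\varepsilon_iA_i\Bigr\|\le\sqrt{2\pi}\;\E\Bigl\|\sum_i\xi_iA_i\Bigr\|.
\]
\end{lemma}

\begin{proof}
Take independent copies $A_i'$. By Jensen's inequality the left side is at most $\E\|\sum_i(A_i-A_i')\|$. By symmetry this equals $\E\|\sum_i\varepsilon_i(A_i-A_i')\|$, which is at most the middle term. The second inequality is Jensen's again, since $\E[\xi_i\mid\varepsilon_i]=\sqrt{2/\pi}\,\varepsilon_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fclt}]
\emph{Step 1: the limit.} The process $\GQ$ is the image of $W$ under a bounded linear map from $C[0,K^2]$ to $\linf(\Rbar)$, so it is Borel measurable, tight and Gaussian. The families $v\ind\{S\le t\}$ and $W(G(t))$ have the same mixed second moments $G(s\wedge t)$. The map $y\mapsto y-F_Q\,y(\infty)$ sends them to $h_t$ and $\GQ(t)$, so the covariance of $\GQ$ is \eqref{eq:cov}.

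\emph{Step 2: cells.} For $\delta>0$, call the nonempty sets
\[
\{t\in\Rbar:\ k\delta\le F_Q(t)+G(t)<(k+1)\delta\},\qquad k=0,1,\dots,
\]
\emph{cells}. They partition $\Rbar$ into finitely many intervals, on each of which $F_Q$ and $G$ vary by at most $\delta$. Pick a point $t_I$ in each cell $I$, and for a path $y$ put $y^\delta(t)=y(t_I)$ for $t\in I$. All our paths are right-continuous. Each supremum below can therefore be restricted to the rationals and the endpoints of the cells, and is measurable. Since $W$ is uniformly continuous on $[0,K^2]$,
\[
\|\GQ-\GQ^\delta\|\le\|W\circ G-W\circ G^\delta\|+\delta\,|W(K^2)|\longrightarrow0\qquad(\delta\to0).
\]
The left side is dominated by $2\|\GQ\|$, which is integrable by \eqref{eq:range}. Hence
\[
e(\delta):=\E\|\GQ-\GQ^\delta\|\longrightarrow0\qquad(\delta\to0).
\]

\emph{Step 3: the clock converges.} Let $I$ be a cell with endpoints $a\le b$. Then $\inf_I\Ghat=\Ghat(a)$, and $\sup_I\Ghat$ equals $\Ghat(b)$ if $b\in I$ and $\Ghat(b-)$ otherwise. These are sample means. By the strong law they converge to $\inf_IG$ and $\sup_IG$, which differ by at most $\delta$. Thus $\limsup_m\|\Ghat-G\|\le\delta$ almost surely, and taking $\delta=1/k$ shows that $\|\Ghat-G\|\to0$ almost surely. By uniform continuity of $W$ on $[0,K^2+1]$,
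\[
\|\Bb_{\Ghat}-\GQ\|\le2\,\|W\circ\Ghat-W\circ G\|\longrightarrow0\qquad\text{almost surely}.
\]
Conditioning on the data in \eqref{eq:range} gives $\E\|\Bb_{\Ghat}\|^2\le4\,\E\Ghat(\infty)=4K^2$. So the sequence is uniformly integrable, and $\E\|\Bb_{\Ghat}-\GQ\|\to0$.

\emph{Step 4: comparison.} Apply Lemma~\ref{lem:sym} to the centered summands of $U_m-U_m^\delta$, whose norms are at most $2v_i/\sqrt m$. With Lemma~\ref{lem:identity}(b) and Step~3, this gives
\[
\E\|U_m-U_m^\delta\|\le\sqrt{2\pi}\;\E\|U_m^\xi-(U_m^\xi)^\delta\|
=\sqrt{2\pi}\;\E\|\Bb_{\Ghat}-\Bb_{\Ghat}^\delta\|\longrightarrow\sqrt{2\pi}\;e(\delta)
\]
as $m\to\infty$. Let $f$ be bounded and $1$-Lipschitz on $\linf(\Rbar)$. The central limit theorem for the vector $(U_m(t_I))_I$ and Step~1 give $\E f(U_m^\delta)\to\E f(\GQ^\delta)$. Therefore
\[
\limsup_{m\to\infty}\bigl|\E^*f(U_m)-\E f(\GQ)\bigr|\le(\sqrt{2\pi}+1)\,e(\delta).
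\]
Letting $\delta\to0$ proves $U_m\weak\GQ$. As $U_m(t)=\Gm h_t$, this is the Donsker property. Lemma~\ref{lem:identity}(a) and $\Pn v\to1$ give $\|\Zm-U_m\|\toP0$, so $\Zm\weak\GQ$.

\emph{The remaining claims.} The values at $\pm\infty$ and the case $v\equiv1$ are read off from the definition of $\Bb_G$. The variance $Ph_t^2=\E_Q[v(\ind\{S\le t\}-F_Q(t))^2]$ is bounded as stated, on bounding either the square by $1$ or $v$ by $B$. If $F_Q$ is continuous, then for each $t$ we have $v\ind\{S=t\}=0$ $P$-almost surely, so $G$ and $\GQ$ are continuous.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:necessity}}\label{app:necessity}

The centered variable $\zeta=h_t(Z_1)$ satisfies $|\zeta|\ge\min\{F_Q(t),1-F_Q(t)\}\,v_1$, so $\E\zeta^2=\infty$. For an independent copy $\zeta'$, Jensen's inequality gives $\E(\zeta-\zeta')^2=\infty$. Let $\varphi$ be the characteristic function of $\zeta$. For $u\ne0$, Fatou's lemma yields
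\[
m\bigl(1-|\varphi(u/\sqrt m)|^2\bigr)=\E\Bigl[m\Bigl(1-\cos\frac{u(\zeta-\zeta')}{\sqrt m}\Bigr)\Bigr]\longrightarrow\infty,
\]
because the integrand is nonnegative and tends to $u^2(\zeta-\zeta')^2/2$. From $x\le e^{-(1-x)}$ we get $|\varphi(u/\sqrt m)|^{2m}\to0$. By dominated convergence,
\[
\E\,e^{-U_m(t)^2/2}=\E\,e^{i\xi_1U_m(t)}=\E\bigl[\varphi(\xi_1/\sqrt m)^m\bigr]\longrightarrow0 .
\]
Thus $|U_m(t)|\toP\infty$, and the same holds for $\Zm(t)$ because $\Pn v\to1$. \qed

\subsection{Proof of Proposition~\ref{prop:max}}\label{app:max}

The bound for $\GQ$ is \eqref{eq:range}. Lemma~\ref{lem:sym}, Lemma~\ref{lem:identity}(b), \eqref{eq:range} and Jensen's inequality give
\[
\E\|U_m\|\le\sqrt{2\pi}\;\E\|\Bb_{\Ghat}\|\le\sqrt{2\pi}\,\sqrt{8/\pi}\;\E\bigl[\Ghat(\infty)^{1/2}\bigr]\le4K . \tag*{\qed}
\]

\section{Proof for Section~\ref{sec:coverage}}\label{app:coverage}

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
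Suppose $\Pn v>0$. Then $\tau=\hat\tau(\beta)$ is finite and $\Fhat(\tau-)\le\beta\le\Fhat(\tau)$. Subtracting $F_Q(\tau)=F_Q(\tau-)$ gives
\begin{equation}\label{eq:sandwich}
\Zm(\tau-)\le\sqrt m\,\Cm(\beta)\le\Zm(\tau).
\end{equation}
In particular $|F_Q(\tau)-F_Q(q_Q(\beta))|=|\Cm(\beta)|\le\|\Zm\|/\sqrt m$. For $\eta>0$ let
\[
w_\eta(y)=\sup\bigl\{|y(s)-y(t)|:\ |F_Q(s)-F_Q(t)|<\eta\bigr\}.
\]
With probability tending to one, $\|\Zm\|<\eta\sqrt m$. On that event both ends of \eqref{eq:sandwich} are within $w_\eta(\Zm)$ of $\Zm(q_Q(\beta))$, for every $\beta$. The functional $w_\eta$ is continuous, so Theorem~\ref{thm:fclt} gives $w_\eta(\Zm)\weak w_\eta(\GQ)$. Finally, for $s<t$ and $M>0$,
\[
G(t)-G(s)\le M\{F_Q(t)-F_Q(s)\}+P[v^2\ind\{v>M\}].
\]
So the increments of $G$ are uniformly small when those of $F_Q$ are. By continuity of $W$, $w_\eta(\GQ)\to0$ almost surely as $\eta\to0$. This proves the first claim, and the second follows because $y\mapsto y\circ q_Q$ is continuous.
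\end{proof}

\section{Proof for Section~\ref{sec:estimated}}\label{app:estimated}

We quote two standard facts here; neither was used above. First, a Donsker class $\mathcal F$ satisfies
\begin{equation}\label{eq:equi}
\lim_{\eta\to0}\limsup_{m\to\infty}\E^*\sup\bigl\{|\Gm(f-g)|:\ f,g\in\mathcal F,\ \|f-g\|_{P,2}<\eta\bigr\}=0
\end{equation}
\citep[Corollary~2.3.12]{vdvw1996}. Second, L\'evy's inequality gives, for fixed vectors $x_1,\dots,x_m$ in a normed space,
\[
\E\max_{k\le m}\Bigl\|\sum_{i\le k}\varepsilon_ix_i\Bigr\|\le2\,\E\Bigl\|\sum_{i\le m}\varepsilon_ix_i\Bigr\|
\]
\citep[Proposition~2.3]{ledoux1991}.

\begin{proof}[Proof of Theorem~\ref{thm:estimated}]
Write $T_u(t)=\Gm(u\ind\{S\le t\})$ and
\[
D_m(\eta)=\sup\bigl\{\|T_u-T_v\|:\ u\in\Vcal,\ \|u-v\|_{P,2}<\eta\bigr\}.
\]
We claim that $\lim_{\eta\to0}\limsup_m\E^*D_m(\eta)=0$. Under (a) this follows from \eqref{eq:equi}. Under (b), dominated convergence lets us restrict $u$ to $\Vcal_0$, so that $f=u-v$ ranges over a countable set with $|Pf|\le\eta$. We symmetrize by Lemma~\ref{lem:sym}, condition on the data, order the points by score, and apply L\'evy's inequality to the vectors $(f(Z_i))_f$. This gives
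\begin{align*}
\E D_m(\eta)&\le\frac2{\sqrt m}\,\E\sup_{f,t}\Bigl|\sum_i\varepsilon_if(Z_i)\ind\{S_i\le t\}\Bigr|\\
&\le\frac4{\sqrt m}\,\E\sup_f\Bigl|\sum_i\varepsilon_if(Z_i)\Bigr|\ \le\ 8\,\E\sup_f|\Gm f|+4\eta .
\end{align*}
For the last step, split $f=(f-Pf)+Pf$. The constant part contributes at most $4\eta$. In the centered part, Jensen's inequality replaces $Pf$ by $f(Z_i')$ for an independent sample, symmetry removes the signs, and the triangle inequality gives a factor $2$. The claim now follows from \eqref{eq:equi} for $\Vcal$.

The claim and the consistency of $\hat v$ give $\|T_{\hat v}-T_v\|\toP0$, however $\hat v$ depends on the sample. Also $\sup_t|P[(\hat v-v)\ind\{S\le t\}]|\le\|\hat v-v\|_{P,2}$, so $P\hat v\toP1$ and $\|F_{\hat Q}-F_Q\|\toP0$. Since $T_v(\infty)=O_p(1)$, it follows that $\Pn\hat v=P\hat v+T_{\hat v}(\infty)/\sqrt m\toP1$. Clearing the denominator of $\check F_m$, we obtain, uniformly in $t$,
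\[
(\Pn\hat v)\,\sqrt m\,(\check F_m-F_{\hat Q})=T_{\hat v}-F_{\hat Q}\,T_{\hat v}(\infty)=T_v-F_Q\,T_v(\infty)+o_p(1)=U_m+o_p(1).
\]
As $\|U_m\|=O_p(1)$ and $\|\Zm-U_m\|\toP0$, the theorem follows.
\end{proof}

\end{document}
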